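\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\Exs}{\operatorname{Ext}^1_{\mathrm{ss}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Stag}{Stag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ob}{ob}

\title{Existence and classification of staggered Virasoro modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

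\begin{document}
\maketitle

\begin{abstract}
Let $H^L$ and $H^R$ be highest weight modules over the Virasoro algebra, with the same arbitrary central charge. We classify the extensions of $H^R$ by $H^L$ on which $L_0$ is not semisimple, and we give closed formulas for their logarithmic couplings. This settles the cases left open by Kyt\"ol\"a and Ridout.
\end{abstract}

\tableofcontents

\section{Introduction and notation}

Let $\Vir$ be the Virasoro algebra and let $t\in\C^\times$. We consider modules of central charge $c=c(t):=13-6(t+t^{-1})$ and write $V(h)$ for the Verma module of highest weight $h$. Given two nonzero highest weight modules $H^L$ and $H^R$, of highest weights $h^L$ and $h^R$, a \emph{staggered module} is an extension
\[
0\longrightarrow H^L\longrightarrow S\longrightarrow H^R\longrightarrow 0
\]
on which $L_0$ is not semisimple. These are the simplest modules specific to logarithmic conformal field theory (\cite{GaKa}, \cite{Ro}, \cite{MR}). Our aim is to determine the set $\Stag(H^L,H^R)$ of their isomorphism classes for every pair $(H^L,H^R)$.

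This set is empty unless $\Hom(H^R,H^L)\neq0$. When that condition holds, $V(h^R)$ is a submodule of $V(h^L)$, and we can write $H^L=V(h^L)/J$ and $H^R=V(h^R)/\bar J$ with $\bar J\subseteq J$. The \emph{rank} of a Verma submodule of $V(h^L)$ is the maximal length of a chain of Verma submodules joining it to $V(h^L)$. Let $\rho$ be the rank of $V(h^R)$. Following \cite{KR}, define three integers in $\{0,1,2\}$:
\begin{itemize}
\item $\bb$ is the number of Verma submodules of rank $\rho-1$;
\item $\bn$ is the least number of Verma submodules with sum $\bar J$ (they have a common rank $m$);
\item $\bg$ is the number of Verma submodules of rank $m-1$ not contained in $J$ (and $\bg:=0$ if $\bn=0$).
\end{itemize}

\begin{theorem}[Theorem \ref{main}]\label{mainintro}
Assume $\Hom(H^R,H^L)\neq0$. Then $\Stag(H^L,H^R)$ is an affine space of dimension $\bb-\bg\bn$, and is empty if this number is negative, unless all of the following hold:
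\begin{itemize}
\item $t=q/p$ with $p,q$ coprime integers;
\item $H^L=H^R=V(h)/V(h')$ for a Verma submodule $V(h')\subsetneq V(h)$;
\item both $h$ and $h'$ belong to $\big\{\frac{(kpq)^2-(p-q)^2}{4pq},\ k\in\Z_{\geq1}\big\}$.
\end{itemize}
In this exceptional case $\bb-\bg\bn=-1$ and there is exactly one staggered module.
\end{theorem}

After the first results of Rohsiepe \cite{Ro}, Kyt\"ol\"a and Ridout \cite{KR} solved the problem when $H^R$ is a Verma module. The staggered modules are then freely parametrized by $\bb$ numbers, the \emph{$\beta$-invariants} or logarithmic couplings. For general $H^R$ they showed that $\Stag(H^L,H^R)$ is cut out in $\C^{\bb}$ by $\bg\bn$ affine equations, which settles the case $\bg\bn=0$. The coefficients of these equations are defined through singular vectors of arbitrarily high level. Whether the equations are independent, or even consistent, remained open, and \cite[\S~7]{KR} predicts the answer on the basis of examples. The content of Theorem \ref{mainintro} is thus the case $\bg\bn\neq0$. It confirms that no degeneracy ever occurs when $h^R\neq h^L$. The exceptional modules with $V(h')$ of rank one were already known (\cite{KR}, see also \cite{GoKa}).

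We also find the equations themselves, and hence all the couplings (Theorem \ref{couplings}). Formulas for the couplings of particular families were obtained earlier from limits in $c$ (\cite{VJS}), from free fields (\cite{Cr}) and from derivatives of null vectors (\cite{NR}). These constructions produce staggered modules, but do not list all of them. As a consequence of our formulas, the limit formula conjectured by Vasseur, Jacobsen and Saleur \cite{VJS} holds for pairs of Kac modules with $\rho=\bg=\bn=1$ outside the corner type of \S~\ref{kaccurves} (Corollary \ref{vjs}). We make no claim about scaling limits of lattice models.

\medskip
Here is an outline of the proof. Write $V_y$ for the Verma submodules of $V:=V(h^L)$. The suitably normalized staggered extensions of $V_w$ by $V$ form an affine space $A_w$ of dimension at most $2$. Differentiating $V_y$ with respect to its highest weight gives a point $\sigma_y\in A_w$ whenever $V_w\subseteq V_y$. Everything reduces to finding the relative position of these points.

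To do so we deform $c$ and $h$ together. Each inclusion $V_z\subset V_y$ has an obstruction class, and these classes add up under composition. The class vanishes along any curve of the Kac determinant on which the inclusion persists. Comparing the two paths around a square of inclusions therefore gives a linear relation between four of the $\sigma_y$, with no need to know the singular vectors. The outcome is simple (Theorem \ref{model}). Suppose $t=q/p$ and $V$ is of braid type, and write the highest weight of $V_y$ as $(\lambda_y^2-(p-q)^2)/4pq$, with a suitable choice of signs. Then all the $A_w$ embed compatibly in one plane, where
\[
\sigma_y=(\lambda_y^{-1},0)\ \text{ if $V_y$ has even rank},\qquad \sigma_y=(0,\lambda_y^{-1})\ \text{ if $V_y$ has odd rank}.
\]
The set $\Stag(H^L,H^R)$ becomes an intersection of such points and of lines joining them, and an arithmetic argument shows that the relevant lines are never parallel. In the corner type the first order obstructions do not suffice, and we use those of second order.

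The use of deformed Verma modules to study extensions goes back to Jantzen; see \cite{Ab} and \cite{GoKa}, and \cite{NR} for derivatives with respect to the highest weight. Reading off an extension class from the directions in which an object deforms is also a standard technique for $p$-adic Galois representations (\cite{GS}, \cite[\S~2]{BD}). The results we use without proof are those recalled in \S~\ref{prelim}.

\medskip
We end with some notation. We have $[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\delta_{m,-n}C$. We let $\fn$ (resp. $\fn_-$) be the span of the $L_n$ with $n>0$ (resp. $n<0$), $\dagger$ the anti-involution $L_n\mapsto L_{-n}$, and $\langle\ ,\ \rangle$ the contravariant form of a Verma module. An element of $U(\fn_-)$ of degree $N$ is \emph{normalized} if its coefficient of $L_{-1}^N$ is $1$. For $r,s\in\Z_{\geq1}$ we set
\[
h_{r,s}(t):=\frac{(rt-s)^2-(t-1)^2}{4t}.
\]
The groups $\Ext^1$ are taken among modules on which $C$ acts by $c$. Suppose $L_0$ is semisimple on $M$ and $M'$. On an extension of $M'$ by $M$, the nilpotent part of $L_0$ commutes with $\Vir$. This gives a functorial linear map $\nu:\Ext^1(M',M)\to\Hom(M',M)$, whose kernel we denote by $\Exs(M',M)$.

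\section{Extensions of highest weight modules}

In this section we describe $\Stag(H^L,H^R)$ in terms of extensions between Verma modules. This recasts in cohomological terms the reduction carried out in \cite{KR}; we give proofs in the form that we need.

\subsection{Preliminaries on Verma modules}\label{prelim}

We recall the structure of Verma modules and the norm of singular vectors.

Fix a Verma module $V$. Let $\cP$ index its Verma submodules $V_y\cong V(h_y)$, with $V=V_e$, and let $\rk y$ be the rank of $V_y$. Write $y\leq z$ if $V_z\subseteq V_y$, and $y\lessdot z$ if moreover $\rk z=\rk y+1$. We call $y<z$ a \emph{Kac pair of type $(r,s)$} if $h_y=h_{r,s}(t)$ and $h_z=h_y+rs$.

\begin{theorem}[\cite{FF}, \cite{As}; see {\cite[\S~2]{KR}}]\label{ff}
(1) In each degree $V$ has at most one singular vector up to a scalar, and it can be normalized. Every submodule of $V$ is generated by singular vectors.\\
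(2) There are at most two elements of $\cP$ of each rank, and $y<z$ if and only if $\rk y<\rk z$.\\
(3) If there are $k$ elements $z$ with $y\lessdot z$, the numbers $h_z-h_y$ are the $k$ smallest elements of $\{rs,\ h_{r,s}(t)=h_y\}$.\\
(4) If $t\notin\Q$ then $|\cP|\leq2$. Suppose that $t=q/p$ with $p>0$ prime to $q$, and that $h_e=h_{r,s}(t)$. If $p\mid r$ or $q\mid s$, each rank contains at most one element (\emph{chain type}). Otherwise each positive rank that occurs contains two elements, except for the last rank when $\cP$ is finite (\emph{braid type}).
\end{theorem}

Let $v_y$ be the normalized generator of $V_y$. For $y\leq z$ we have $v_z=X_{yz}v_y$ with $X_{yz}\in U(\fn_-)$ normalized. Put $V^k:=\sum_{\rk y=k}V_y$. By (1) and (2), if $\rk y=k$ then $V^{k+1}$ is the maximal submodule of $V_y$, and it equals $V_y\cap V_{y'}$ if $y'\neq y$ also has rank $k$. Thus $V^k/V^{k+1}=\bigoplus_{\rk y=k}L(h_y)$, where $L(h)$ denotes the simple module.

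\begin{theorem}\label{kac}
(1) (Kac determinant, \cite{FF}.) In degree $N$, the determinant of the contravariant form of $V(h)$ is a nonzero constant times $\prod_{rs\leq N}(h-h_{r,s}(t))^{\pi(N-rs)}$, where $\pi$ is the partition function.\\
(2) (\cite{Fu}.) There is a normalized $S_{r,s}(t)\in U(\fn_-)[t,t^{-1}]$ of degree $rs$ which gives a singular vector of $V(h_{r,s}(t))$ for every $t$.\\
(3) (\cite{Za}, \cite{Ya}.) If $v$ is the generator of $V(h)$, the derivative of $\langle S_{r,s}(t)v,S_{r,s}(t)v\rangle$ with respect to $h$ at $h=h_{r,s}(t)$ is
\[
R_{r,s}(t):=2\,t^{1-2rs}\prod_{\substack{1-r\leq k\leq r,\ 1-s\leq l\leq s\\ (k,l)\neq(0,0),(r,s)}}(kt+l).
\]
\end{theorem}

Note that the parameter $t$ of \cite{Ya} is our $t^{-1}$.

\subsection{Extensions of a Verma module}

We compute the groups $\Ext^1(V_w,K)$ for the submodules $K$ of $V$.

For $y\in\cP$, the Verma module over $\C[u]/u^2$ of central charge $c$ and highest weight $h_y+u$ defines a class $\sigma_y\in\Ext^1(V_y,V_y)$ with $\nu(\sigma_y)=\mathrm{id}$. We use the same symbol for a class and for its pull-backs and push-forwards along inclusions. Thus $\sigma_y\in\Ext^1(V_w,K)$ whenever $V_w\subseteq V_y\subseteq K$.

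\begin{lemma}\label{coh}
Let $K\subseteq V$ be a submodule and $w\in\cP$.\\
(1) For $z\lessdot w$ we have $\dim\Exs(V_w,V_z)=1$, and push-forward gives an isomorphism
\[
\bigoplus_{z\lessdot w,\ V_z\subseteq K}\Exs(V_w,V_z)\xrightarrow{\ \sim\ }\Exs(V_w,K).
\]
(2) Up to scalars, the singular vectors of $V/K$ are the images of the $v_y\notin K$.\\
(3) If $v_w\notin K$, the map $\Ext^1(V_w,V)\to\Ext^1(V_w,V/K)$ is bijective.
\end{lemma}

\begin{proof}
For a subquotient $M$ of $V$, let $F^i(M)$ be the part of weight $h_w$ of $H^i(\fn,M)$. By Frobenius reciprocity, $F^0(M)=\Hom(V_w,M)$ and $F^1(M)=\Exs(V_w,M)$. The contravariant form identifies $F^i(L(h_y))$ with the dual of the part of weight $h_w$ of $H_i(\fn_-,L(h_y))$.

If rank $j$ contains two elements $z,z'$, we have an exact sequence $0\to V^{j+1}\to V_z\oplus V_{z'}\to V^j\to0$. Otherwise $V^j$ is free over $U(\fn_-)$. Splicing gives a $U(\fn_-)$-free resolution of $L(h_y)$, starting with $V_y$, whose $i$-th term is a sum of distinct $V_z$ with $\rk z=\rk y+i$. All such $z$ occur for $i=1$, and the differentials vanish on $\fn_-$-coinvariants. Hence $F^i(L(h_y))=0$ unless $y\leq w$ and $i=\rk w-\rk y$, and $\dim F^1(L(h_y))=1$ if $y\lessdot w$.

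(1) Put $K^j:=K\cap V^j$ and $m:=\rk w$. Then $K^j/K^{j+1}$ is the sum of the $L(h_z)$ with $\rk z=j$ and $V_z\subseteq K$. For large $j$ all $F^i(K^j)$ vanish for weight reasons. By d\'evissage $F^i(K^m)=0$ for $i\geq1$, which settles the case $m=0$. If $m\geq1$ we also get $F^i(K/K^{m-1})=0$ for $i\leq1$. Therefore
\[
F^1(K)\xleftarrow{\ \sim\ }F^1(K^{m-1})\xrightarrow{\ \sim\ }F^1(K^{m-1}/K^m).
\]
Applying this to $K$ and to each $V_z$ gives (1).

(2) The singular vectors of weight $h$ in $V/K$ span a space of dimension at most the multiplicity of $L(h)$. This multiplicity is $1$ if $h=h_y$ with $v_y\notin K$, and $0$ otherwise.

(3) No constituent $L(h_y)$ of $K$ has $y\leq w$, so all $F^i(K)$ vanish. The map is therefore bijective on $\Hom$ and on $\Exs$. Since $\nu(\sigma_w)$ spans $\Hom(V_w,V)$, it is bijective on $\Ext^1$.
\end{proof}

Put $E_w:=\Ext^1(V_w,V)$, and let $A_w\subset E_w$ be the affine hyperplane of the classes $\xi$ such that $\nu(\xi)$ is the inclusion. For $w\leq w'$, pull-back gives \emph{restriction} maps $E_w\to E_{w'}$ and $A_w\to A_{w'}$. If $V_w\subseteq K$, let $A_w(K)$ be the set of classes in $A_w$ that come from $\Ext^1(V_w,K)$. By Lemma \ref{coh}(1),
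\begin{equation}\label{Aw}
A_w(K)=\sigma_w+\bigoplus_{z\lessdot w,\ V_z\subseteq K}\Exs(V_w,V_z),\qquad A_w=A_w(V).
\end{equation}

Let $y\lessdot z$. In an extension of $V_z$ by $V_y$ of class $\xi$, lift $v_z$ to a vector $\tilde v$ of generalized weight $h_z$, and define $\beta_{yz}(\xi)\in\C$ by
\[
X_{yz}^\dagger\tilde v=\beta_{yz}(\xi)\,v_y .
\]
This is linear in $\xi$. It does not depend on $\tilde v$, because $v_z$ is in the radical of the form of $V_y$.

\begin{lemma}\label{beta}
Let $y\lessdot z$ be of type $(r,s)$. Then $\beta_{yz}(\sigma_z)=0$, $\beta_{yz}(\sigma_y)=R_{r,s}(t)$, and $\beta_{yz}$ is nonzero on the line $\Exs(V_z,V_y)$.
\end{lemma}

\begin{proof}
The self-extension of $V_z$ has no vector of weight $h_y$, whence the first equality. The second is Theorem \ref{kac}(3).

Let $\xi\in\Exs(V_z,V_y)$ with $\beta_{yz}(\xi)=0$, and let $K$ be the radical of $V_y$. Define a linear form $\ell$ on the weight $h_z$ subspace of $V_y$ by $Y^\dagger\tilde v=\ell(Yv_y)v_y$ for $Y\in U(\fn_-)$. Then $\ell(v_z)=0$ and $\ell(L_{-n}a)=\langle a,L_n\tilde v\rangle$ for $n>0$. The weight $h_z$ subspace of $K$ is spanned by $v_z$ and by vectors $L_{-n}a$ with $a\in K$, so $\ell$ vanishes on it. Hence $\ell=\langle\cdot,a_0\rangle$ for some $a_0\in V_y$ of weight $h_z$, and $L_n(\tilde v-a_0)\in K$ for all $n>0$. So $\xi$ comes from $\Exs(V_z,K)$, which is zero by Lemma \ref{coh}(1).
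\end{proof}

Write $\xi\in A_x$ as $\sigma_x+\sum_{y\lessdot x}\xi_y$ according to (\ref{Aw}). The numbers $\beta_y:=\beta_{yx}(\xi_y)$ for $y\lessdot x$ are the \emph{$\beta$-invariants} of $\xi$. By Lemma \ref{beta} they are affine coordinates on $A_x$.

\subsection{Staggered modules}

We pass from Verma modules to their quotients.

Let $H^L=V/J$ and $H^R=V(h^R)/\bar J$. If a staggered module exists, then $\nu$ shows that $\Hom(H^R,H^L)\neq0$. By Lemma \ref{coh}(2) the latter condition means that $V(h^R)=V_x$ for some $x\in\cP$, with $v_x\notin J$ and $\bar J\subseteq J$. We assume this whenever $H^L$ and $H^R$ appear below. We write $\bar J=\sum_{w\in W}V_w$, where $W\subset\cP$ consists of $\bn$ elements of the same rank $m>\rk x$.

\begin{proposition}\label{reduction}
There is a natural bijection between $\Stag(H^L,H^R)$ and the set of $\xi\in A_x$ whose restriction to $A_w$ lies in $A_w(J)$ for all $w\in W$.
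\end{proposition}

\begin{proof}
(a) The space $\Hom(H^R,H^L)$ is spanned by the map $\iota$ induced by $V_x\subseteq V$. After rescaling the surjection $S\to H^R$, any staggered module has $\nu=\iota$. The submodule $H^L$ of $S$ is intrinsic: it is generated by the lowest weight space if $x\neq e$, and it is the image of the nilpotent part of $L_0$ if $x=e$. So an isomorphism between two staggered modules with $\nu=\iota$ induces scalars on $H^L$ and $H^R$, and these scalars are equal. Hence $\Stag(H^L,H^R)$ is the fibre $\nu^{-1}(\iota)\subseteq\Ext^1(H^R,H^L)$.

(b) By Lemma \ref{coh}(2), $\Hom(K,H^L)=0$ for every submodule $K\subseteq J$. Apply this to $\bar J$ and, if $\bn=2$, to the kernel $V^{m+1}$ of $\bigoplus_{w\in W}V_w\to\bar J$. We get an exact sequence
\[
0\longrightarrow\Ext^1(H^R,H^L)\longrightarrow\Ext^1(V_x,H^L)\longrightarrow\bigoplus_{w\in W}\Ext^1(V_w,H^L).
\]
The middle term is $E_x$ by Lemma \ref{coh}(3). The kernel of $E_w\to\Ext^1(V_w,H^L)$ is the image of $\Ext^1(V_w,J)$. This proves the proposition.
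\end{proof}

By (\ref{Aw}), $A_x$ has dimension $\bb$ and $A_w(J)$ has codimension $\bg$ in $A_w$. It remains to understand the restriction maps.

\section{Deformations and restriction maps}

In this section we compute all the restriction maps $A_x\to A_w$ by deforming the central charge and the highest weight.

\subsection{Obstruction classes}

We attach an extension class to an inclusion of Verma modules and a deformation.

An \emph{arc} is a pair $t(u),d(u)\in\C[[u]]$ with $t(0)=t$ and $d(0)=0$. Given an arc, let $\widetilde V_y$ be the Verma module over $\C[[u]]$ of central charge $c(t(u))$ and highest weight $h_y+d(u)$. Let $y\leq z$ and $k\geq1$. We say that $(y,z)$ \emph{lifts to order $k$} if $V_z\subseteq V_y$ is the reduction of a $\C[[u]]$-linear graded map $\phi:\widetilde V_z\to\widetilde V_y$ which is $\Vir$-equivariant modulo $u^k$. By Theorem \ref{ff}(1) and induction on $k$, such a $\phi$ is unique modulo $u^k$ up to a scalar in $1+u\C[[u]]$. The map
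\[
\Vir\longrightarrow\Hom_\C(V_z,V_y),\qquad Y\longmapsto u^{-k}(Y\phi-\phi Y)\bmod u
\]
is a $1$-cocycle which vanishes on $C$ and $L_0$. Changing $\phi$ changes it by a coboundary. Its class $\ob^k_{yz}\in\Exs(V_z,V_y)$ is zero if and only if $(y,z)$ lifts to order $k+1$.

\begin{lemma}\label{ob}
(1) If $(y,z)$ and $(z,w)$ lift to order $k$, then so does $(y,w)$, and $\ob^k_{yw}=\ob^k_{yz}+\ob^k_{zw}$ in $\Ext^1(V_w,V_y)$.\\
(2) The class $\ob^1_{yz}$ is a linear function of $(t'(0),d'(0))$, whose value at $(0,1)$ is $\sigma_y-\sigma_z$.\\
(3) If $(y,z)$ is a Kac pair of type $(r,s)$ and $h_y+d(u)=h_{r,s}(t(u))$, then $(y,z)$ lifts to every order.
\end{lemma}

\begin{proof}
Part (1) follows from $Y\phi\psi-\phi\psi Y=(Y\phi-\phi Y)\psi+\phi(Y\psi-\psi Y)$. For (2), identify $\widetilde V_y$ with $V_y\otimes\C[[u]]$ by means of $U(\fn_-)$. The action of $Y$ becomes $Y+uD_y(Y)$ modulo $u^2$. Here $D_y$ is linear in $(t'(0),d'(0))$, and at $(0,1)$ it is the cocycle of $\sigma_y$. If we take for $\phi$ the constant extension of the inclusion $\iota$, the obstruction cocycle is $D_y\iota-\iota D_z$. Part (3) follows from Theorem \ref{kac}(2).
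\end{proof}

\subsection{Kac curves}\label{kaccurves}

We compute the first order obstruction of a Kac pair.

Suppose that $t=q/p$ as in Theorem \ref{ff}(4) and that $V$ is reducible. For a Kac pair $(y,z)$ of type $(r,s)$ we have
\[
4pq\,h_y+(p-q)^2=(qr-ps)^2,\qquad 4pq\,h_z+(p-q)^2=(qr+ps)^2 .
\]
Every pair $y\lessdot z$ is a Kac pair. So each $y\in\cP$ has an integer \emph{label} $\lambda_y$, defined so far up to sign, with
\[
h_y=\frac{\lambda_y^2-(p-q)^2}{4pq}.
\]
The $|\lambda_y|$ are distinct, and they agree up to sign modulo $2p$ and modulo $2q$. The type is chain if and only if $p$ or $q$ divides $\lambda_e$. We say that $V$ is of \emph{corner type} if $pq\mid\lambda_e$, and we then take all $\lambda_y\geq0$.

If $V$ is not of corner type, we replace $t$ by $t^{-1}$ if necessary, so that $p\nmid\lambda_e$. We fix a sign for $\lambda_e$ and determine the other signs by $\lambda_y\equiv\lambda_e\pmod{2p}$. For a Kac pair $(y,z)$ of type $(r,s)$ we then have
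\begin{equation}\label{signs}
(\lambda_y,\lambda_z)=\pm(qr-ps,\ qr+ps).
\end{equation}
In particular $\lambda_y\equiv(-1)^{\rk y}\lambda_e\pmod{2q}$. So labels whose ranks have the same parity are congruent modulo $2pq$.

\begin{lemma}\label{types}
(1) In chain type, every pair $y<w$ is a Kac pair.\\
(2) A Kac pair $(y,z)$ has exactly one type, unless $V$ is of corner type and $\lambda_y\lambda_z\neq0$. In that case it has two, with opposite values of $q^2r^2-p^2s^2$.
\end{lemma}

\begin{proof}
(1) We have $q\mid\lambda_y$, so $r:=(\lambda_w+\lambda_y)/2q$ and $s:=(\lambda_w-\lambda_y)/2p$ are integers. They satisfy $rs=h_w-h_y>0$ and $qr-ps=\lambda_y$. Thus $(|r|,|s|)$ is a type of $(y,w)$.

(2) For $t\notin\Q$ this is clear. Otherwise $h_y$ and $h_z$ determine the unordered pair $\{|q|r,ps\}$. The only other candidate for a type is therefore $(ps/|q|,|q|r/p)$. It is integral exactly in corner type, and it differs from $(r,s)$ exactly when $q^2r^2\neq p^2s^2$, that is, when $\lambda_y\lambda_z\neq0$.
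\end{proof}

\begin{lemma}\label{nonzero}
Assume that $V$ is not of corner type (we allow $t\notin\Q$), and let $y\lessdot z$ be of type $(r,s)$. Then $\sigma_y-\sigma_z$ spans $\Exs(V_z,V_y)$, and $R_{r,s}(t)\neq0$.
\end{lemma}

\begin{proof}
Take the arc $t(u)=t$, $d(u)=u$, and let $G(u)$ be the Gram matrix of $\widetilde V_y$ in degree $rs$. By Theorems \ref{ff}(3) and \ref{kac}(1) and Lemma \ref{types}(2), the order of $\det G(u)$ is the sum, over all $z'$ with $y\lessdot z'$, of the dimensions of the weight $h_z$ subspaces of the $V_{z'}$. The intersection of two such $V_{z'}$ has no vector of weight $h_z$. So this order is the corank of $G(0)$, and all elementary divisors of $G(u)$ are $1$ or $u$.

If $(y,z)$ lifted to order $2$, the image of the generator of $\widetilde V_z$ would be nonzero modulo $u$ and killed by $G(u)$ modulo $u^2$. This is impossible, so $\sigma_y-\sigma_z=\ob^1_{yz}\neq0$. The last assertion follows from Lemma \ref{beta}.
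\end{proof}

Assume again $t=q/p$. For $f\in u\C[[u]]$, let $\gamma_f$ be the arc
\[
t(u)=te^{2u},\qquad d(u)=\frac{f(u)}{4pq}-\frac{(t(u)-1)^2}{4t(u)}+\frac{(t-1)^2}{4t}.
\]
If $(y,z)$ is a Kac pair of type $(r,s)$, then along $\gamma_f$ we have $h_y+d(u)-h_{r,s}(t(u))=(f-f_{r,s})/4pq$, where
\begin{equation}\label{frs}
\begin{aligned}
f_{r,s}(u)&:=q^2r^2(e^{2u}-1)+p^2s^2(e^{-2u}-1)\\
&\phantom{:}=2(q^2r^2-p^2s^2)\,u+(\lambda_y^2+\lambda_z^2)\,u^2+O(u^3).
\end{aligned}
\end{equation}
For any $y\leq z$, let $\kappa_{yz}$ be $-2pq$ times the class $\ob^1_{yz}$ along $\gamma_0$. Put $\theta_y:=\lambda_y\sigma_y$.

\begin{proposition}\label{kappa}
Assume that $V$ is not of corner type. We have $\kappa_{yw}=\kappa_{yz}+\kappa_{zw}$ for $y\leq z\leq w$. For every Kac pair $(y,z)$ we have
\[
\kappa_{yz}=\lambda_z\theta_y-\lambda_y\theta_z .
\]
\end{proposition}

\begin{proof}
The first assertion is Lemma \ref{ob}(1). By Lemma \ref{ob}(2), along $\gamma_f$ we have
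\[
4pq\,\ob^1_{yz}=f'(0)(\sigma_y-\sigma_z)-2\kappa_{yz}.
\]
This vanishes for $f=f_{r,s}$ by Lemma \ref{ob}(3), and $f_{r,s}'(0)=2\lambda_y\lambda_z$ by (\ref{signs}).
\end{proof}

\subsection{A linear model}

We place all the $A_w$ in a single line or plane when $V$ is not of corner type.

\begin{theorem}\label{model}
Assume that $t\in\Q$ and that $V$ is reducible and not of corner type. Let $A:=\C$ in chain type and $A:=\C^2$ in braid type. There are injective affine maps $A_w\to A$ for $w\in\cP$, compatible with restriction, which send $\sigma_y$ (for all $y\leq w$) to
\[
\begin{cases}
\lambda_y^{-1}&\text{in chain type,}\\
(\lambda_y^{-1},0)&\text{in braid type with $\rk y$ even,}\\
(0,\lambda_y^{-1})&\text{in braid type with $\rk y$ odd.}
\end{cases}
\]
For $V_w\subseteq K$, the set $A_w(K)$ is the affine span of $\sigma_w$ and of the $\sigma_z$ with $z\lessdot w$ and $V_z\subseteq K$.
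\end{theorem}

\begin{proof}
The last assertion follows from (\ref{Aw}) and Lemma \ref{nonzero}. Since the labels are nonzero, these also show that $\theta_w$ and the $\theta_z$ with $z\lessdot w$ form a basis of $E_w$.

(a) Let $\rk w=\rk y+2$. In braid type there are two elements $z,z'$ between $y$ and $w$. By Proposition \ref{kappa} we have $\kappa_{yz}+\kappa_{zw}=\kappa_{yz'}+\kappa_{z'w}$ in $E_w$, that is,
\begin{equation}\label{square}
(\lambda_z-\lambda_{z'})(\theta_y-\theta_w)=(\lambda_y-\lambda_w)(\theta_z-\theta_{z'}).
\end{equation}
In chain type there is one element $z$ between $y$ and $w$, and $(y,w)$ is a Kac pair by Lemma \ref{types}(1). The equality $\kappa_{yw}=\kappa_{yz}+\kappa_{zw}$ reads
\begin{equation}\label{triangle}
(\lambda_w-\lambda_z)\theta_y+(\lambda_y-\lambda_w)\theta_z+(\lambda_z-\lambda_y)\theta_w=0 .
\end{equation}
In both relations the coefficient of $\theta_y$ is nonzero.

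(b) Define $\Theta_y\in\C\times A$ to be $(\lambda_y,1)$ in chain type. In braid type let it be $(\lambda_y,1,0)$ if $\rk y$ is even and $(\lambda_y,0,1)$ if $\rk y$ is odd. The $\Theta_y$ satisfy (\ref{triangle}), resp. (\ref{square}). Let $j_w:E_w\to\C\times A$ be the linear map sending $\theta_y$ to $\Theta_y$ for $y=w$ and for $y\lessdot w$. It is injective because the labels are distinct.

We show by induction on $\rk w$ that $j_w(\theta_y)=\Theta_y$ for all $y\leq w$. There is nothing to prove if $\rk w\leq1$. Otherwise the formula holds for $\rk y=\rk w-2$ by (a). So for $z\lessdot w$, the composite of the restriction $E_z\to E_w$ with $j_w$ agrees with $j_z$ on a basis. It therefore equals $j_z$, and the induction hypothesis gives the formula for all $y\leq z$.

This also proves compatibility with restriction. Finally, the first coordinate of $j_w$ is $\nu$, so $j_w$ maps $A_w$ into $\{1\}\times A$.
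\end{proof}

\subsection{The corner type}\label{corner}

We treat the remaining type by means of second order obstructions.

Assume that $V$ is of corner type. Along the chain $\cP$ the labels increase if $t>0$ and decrease if $t<0$. Hence only the first or the last label can be zero.

Let $y\lessdot z$, $X:=X_{yz}$ and $N:=h_z-h_y$. Identify the degree $N$ part of every Verma module with that of $U(\fn_-)$, and let $\Pi$ be the hyperplane where the coefficient of $L_{-1}^N$ vanishes. The form of $V_y$ is nondegenerate in degrees less than $N$ and has radical $\C X$ in degree $N$. So for parameters $(\tau,h)$ near $(t,h_y)$ there is a unique $X'\in X+\Pi$ orthogonal to $\Pi$. Put $\Phi(\tau,h):=\langle X',X'\rangle=\langle X,X'\rangle$. This is the Gram determinant in degree $N$ divided by that of $\Pi$. By Theorems \ref{ff}(3) and \ref{kac}(1),
\begin{equation}\label{Phi}
\Phi(\tau,h)=\Psi(\tau,h)\prod_{(r,s)}\big(h-h_{r,s}(\tau)\big).
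\end{equation}
Here the product is over the $i\in\{1,2\}$ types of $(y,z)$, and $\Psi$ is regular and nonzero at $(t,h_y)$. Define a generator $\varepsilon_{yz}$ of $\Exs(V_z,V_y)$ by $\beta_{yz}(\varepsilon_{yz})=\Psi(t,h_y)/(4pq)^i$.

Suppose that $\Phi\equiv0\pmod{u^k}$ along an arc. Then $X'$ is orthogonal to everything modulo $u^k$. It is thus singular modulo $u^k$, since the form is perfect in lower degrees. So $(y,z)$ lifts to order $k$, and by the definitions
\begin{equation}\label{betaob}
\beta_{yz}(\ob^k_{yz})=(u^{-k}\Phi)|_{u=0}.
\end{equation}

\begin{theorem}\label{cornermodel}
Assume that $V$ is of corner type. The restriction maps between the affine lines $A_w$, $w\neq e$, are bijective. In the resulting line $A$, and for $y\neq w$, we have $\sigma_y=\sigma_w$ if and only if $\lambda_y\lambda_w\neq0$.
\end{theorem}

\begin{proof}
(a) Let $y\lessdot z\lessdot w$, so that $\lambda_z\neq0$. By Lemma \ref{types}(1) we can choose a type $(r,s)$ of $(y,w)$. We use the arc $\gamma_f$ with
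\[
f=f_{r,s}=\pm2\lambda_y\lambda_w\,u+(\lambda_y^2+\lambda_w^2)\,u^2+O(u^3).
\]
By (\ref{frs}), (\ref{Phi}), (\ref{betaob}) and Lemma \ref{types}(2), both $(y,z)$ and $(z,w)$ lift to order $2$, and
\[
\ob^2_{yz}=m_y(\lambda_w^2-\lambda_z^2)\,\varepsilon_{yz},\qquad \ob^2_{zw}=m_w(\lambda_y^2-\lambda_z^2)\,\varepsilon_{zw}.
\]
Here $m_y:=4\lambda_y^2$ if $\lambda_y\neq0$ (two factors of order one in (\ref{Phi})) and $m_y:=1$ if $\lambda_y=0$ (one factor of order two), and likewise for $m_w$. By Lemma \ref{ob}(1) and (3), we get in $E_w$
\begin{equation}\label{second}
m_y(\lambda_w^2-\lambda_z^2)\,\varepsilon_{yz}=m_w(\lambda_z^2-\lambda_y^2)\,\varepsilon_{zw}.
\end{equation}
The right hand side is nonzero by Lemma \ref{coh}(1). Hence $A_z\to A_w$ is bijective.

(b) Let $y\lessdot z$, and apply (\ref{betaob}) with $k=1$ to the arc $t(u)=t$, $d(u)=u$. We find
\begin{equation}\label{cornerfirst}
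\sigma_y-\sigma_z=0\ \text{ if }\lambda_y\lambda_z\neq0,\qquad \sigma_y-\sigma_z=4pq\,\varepsilon_{yz}\ \text{ if }\lambda_y\lambda_z=0 .
\end{equation}
At most one label is zero, and it lies at an end of the chain. The second assertion follows.
\end{proof}

\section{Classification of staggered modules}

In this section we prove the main theorem and compute the $\beta$-invariants.

\subsection{Existence and dimension}

We keep the notation of Proposition \ref{reduction}, and begin with an arithmetic lemma.

\begin{lemma}\label{parallel}
Assume that $V$ is of braid type. Let $e\lessdot x$ and $z\lessdot w$ with $z\neq e$. Then the line through $\sigma_e,\sigma_x$ and the line through $\sigma_z,\sigma_w$ meet in exactly one point of $A$.
\end{lemma}

\begin{proof}
Let $(r,s)$ and $(r',s')$ be the types of $(e,x)$ and $(z,w)$. In braid type, $p$ divides neither $r$ nor $r'$, and $q$ divides neither $s$ nor $s'$. If we had $r>p$ and $s>|q|$, the factor $(k,l)=(p,-q)$ of $R_{r,s}(t)$ would vanish, contrary to Lemma \ref{nonzero}. So $r<p$ or $s<|q|$. In the same way $r'<p$ or $s'<|q|$.

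Write $\{z,w\}=\{y_0,y_1\}$ with $\rk y_0$ even. In the coordinates $(\alpha_0,\alpha_1)$ of $A$, the two lines have equations $\lambda_e\alpha_0+\lambda_x\alpha_1=1$ and $\lambda_{y_0}\alpha_0+\lambda_{y_1}\alpha_1=1$. Suppose that they are parallel or equal, so that $(\lambda_{y_0},\lambda_{y_1})=\mu(\lambda_e,\lambda_x)$ for some $\mu\in\Q^\times$. Then $|\mu|\neq1$ because $y_0\neq e$. Let $\eta$ be the sign of $\mu$. Recall that $\lambda_{y_0}\equiv\lambda_e$ and $\lambda_{y_1}\equiv\lambda_x$ modulo $2pq$. Taking sums and differences of labels in (\ref{signs}), we get
\[
(r',s')=|\mu|(r,s),\qquad r'\equiv\eta r\pmod p,\qquad s'\equiv\eta s\pmod q .
\]
These conditions are symmetric in the two types, so we may assume $r<r'$ and $s<s'$.

If $r'<p$, they force $\eta=-1$ and $r+r'=p$. Then $ps=(r+r')s=r(s+s')$ is divisible by $q$, so $q\mid s$, a contradiction. If $s'<|q|$, they force $\eta=-1$ and $s+s'=|q|$. Then $|q|r=s(r+r')$ is divisible by $p$, again a contradiction.
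\end{proof}

\begin{theorem}\label{main}
Theorem \ref{mainintro} holds.
\end{theorem}

\begin{proof}
If $\bg\bn=0$, Proposition \ref{reduction} gives $\Stag(H^L,H^R)=A_x$, of dimension $\bb$. Assume $\bg\bn\neq0$.

(a) If $t\notin\Q$, then $\cP=\{e,w\}$, $x=e$ and $\bb-\bg\bn=-1$. We have $A_e=\{\sigma_e\}$ and $A_w(J)=\{\sigma_w\}$, so the set is empty by Lemma \ref{nonzero}. From now on $t\in\Q$. By Proposition \ref{reduction} and Theorems \ref{model} and \ref{cornermodel}, we have inside $A$
\[
\Stag(H^L,H^R)=A_x\cap B,\qquad\text{where } B:=\bigcap_{w\in W}A_w(J).
\]

(b) In chain type, $\bg=\bn=1$, $J=\bar J=V_w$ and $B=\{\sigma_w\}$. If $\bb=1$, then $A_x=A$ and we get one point. If $\bb=0$, then $x=e$ and we get a point exactly when $\sigma_e=\sigma_w$. This happens if and only if $V$ is of corner type and $\lambda_e\lambda_w\neq0$, which is the exceptional case.

(c) In braid type, the $\sigma_y$ are distinct points of the two axes, and none is the origin. So if $y\lessdot y'$, the line through $\sigma_y$ and $\sigma_{y'}$ contains no other of these points. The set $A_x$ is the point $\sigma_e$, the line through $\sigma_e,\sigma_x$, or the plane, according as $\bb=0$, $1$ or $2$.

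If $m=1$, then $x=e$, $\bb=0$ and $A_w(J)=\{\sigma_w\}$, so the intersection is empty. If $m\geq2$, there are two elements of rank $m-1$. When $\bg=1$, let $z$ be the one with $V_z\subseteq J$. Then $B$ is as follows:
\[
\begin{array}{c|cccc}
(\bg,\bn)&(1,1)&(1,2)&(2,1)&(2,2)\\ \hline
B&\text{the line through }\sigma_z,\sigma_w&\{\sigma_z\}&\{\sigma_w\}&\emptyset
\end{array}
\]
This proves the theorem for $\bb=2$. Since $v_e,v_x\notin J$, the elements $z,w$ are different from $e,x$. Hence for $\bb\leq1$ the intersection is empty unless $\bb=\bg=\bn=1$. In that case it is one point by Lemma \ref{parallel}.
\end{proof}

\subsection{Logarithmic couplings}

We give the $\beta$-invariants in all the cases where they are constrained.

Assume $\bb\geq\bg\bn\geq1$, so that $t\in\Q$. For $y\lessdot x$ of type $(r,s)$, put $R_y:=R_{r,s}(t)$. Let $w$ be an element of $W$. In braid type with $\bg=1$, let $z$ be as in the last proof, so that $J=V_z$.

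\begin{theorem}\label{couplings}
(1) Suppose that $V$ is not of corner type and $\bg=\bn=1$. In chain type put $z_+=z_-:=w$. In braid type write $\{z,w\}=\{z_+,z_-\}$ with $\rk z_+\equiv\rk x\pmod2$. Then $\Stag(H^L,H^R)$ is defined by the equation
\[
\sum_{y\lessdot x}\Big(\frac{\lambda_x\lambda_{z_-}}{\lambda_y}-\lambda_{z_+}\Big)\frac{\beta_y}{R_y}=\lambda_x-\lambda_{z_+}.
\]
(2) Suppose $\bb=\bg\bn=2$, and let $y,y'$ be the two elements of rank $\rk x-1$. Put $z_0:=w$ if $\bg=2$ and $z_0:=z$ if $\bg=1$. The unique staggered module has
\[
\beta_y=R_y\,\frac{\lambda_y(\lambda_{z_0}-\lambda_*)}{\lambda_{z_0}(\lambda_y-\lambda_{y'})},
\]
where $\lambda_*:=\lambda_x$ if $\rk z_0\equiv\rk x\pmod 2$ and $\lambda_*:=\lambda_{y'}$ otherwise.\\
(3) Suppose that $V$ is of corner type, and let $y\lessdot x$ be of type $(r,s)$. The unique staggered module has
\[
\beta_y=0\ \text{ if }\lambda_w\neq0,\qquad \beta_y=\frac{r^2t^2-s^2}{2rs}\,\frac{dR_{r,s}}{dt}(t)\ \text{ if }\lambda_w=0 .
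\]
\end{theorem}

\begin{proof}
(1) and (2). Put $a_y:=\beta_y/R_y$. By Lemma \ref{beta}, the point of $A_x$ with invariants $\beta_y$ is $\sigma_x+\sum_ya_y(\sigma_y-\sigma_x)$. Set
\[
\alpha_+:=\frac{1-\sum_ya_y}{\lambda_x},\qquad\alpha_-:=\sum_y\frac{a_y}{\lambda_y}.
\]
In chain type this point is $\alpha_++\alpha_-$, and it must equal $\lambda_w^{-1}$. In braid type its coordinates are $\alpha_+$ along the axis of $\sigma_x$ and $\alpha_-$ along the other axis. In both types the condition in (1) is $\lambda_{z_+}\alpha_++\lambda_{z_-}\alpha_-=1$, which is the stated equation. In (2), $(\alpha_+,\alpha_-)$ must be $(\lambda_{z_0}^{-1},0)$ or $(0,\lambda_{z_0}^{-1})$ according to the parity of $\rk z_0-\rk x$. Solving for $a_y$ gives the formula.

(3) The module corresponds to $\sigma_w$, and $\lambda_x\neq0$. If $\lambda_w\neq0$, then $\sigma_w=\sigma_x$ and $\beta_y=0$. Suppose $\lambda_w=0$, so that $w$ is the last element of $\cP$. By (\ref{second}), the vector
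\[
\delta:=\frac{\lambda_{y_1}^2\lambda_{y_2}^2}{\lambda_{y_2}^2-\lambda_{y_1}^2}\,\varepsilon_{y_1y_2}\in E_w
\]
is the same for all $y_1\lessdot y_2<w$, and $\varepsilon_{zw}=-4\delta$ for $z\lessdot w$. By (\ref{cornerfirst}), $\sigma_w=\sigma_x+16pq\,\delta$. Take $(y_1,y_2)=(y,x)$. We have $\lambda_x^2-\lambda_y^2=4pq\,rs$ and $\lambda_x^2\lambda_y^2=p^4(r^2t^2-s^2)^2$, so
\[
\beta_y=\frac{(r^2t^2-s^2)^2}{4t^2rs}\,\Psi(t,h_y),
\]
where $\Psi$ is the function of (\ref{Phi}) for the pair $(y,x)$.

It remains to compute $\Psi(t,h_y)$. Put $S:=S_{r,s}(\tau)$. Then $\Phi=\langle S,S\rangle+\langle S,X'-S\rangle$. Both the linear form $\langle S,\cdot\rangle$ and the vector $X'-S$ vanish at $h=h_{r,s}(\tau)$. Theorem \ref{kac}(3) and (\ref{Phi}) therefore give
\[
R_{r,s}(\tau)=\Psi(\tau,h_{r,s}(\tau))\,\big(h_{r,s}(\tau)-h_{r',s'}(\tau)\big),
\]
where $(r',s')$ is the other type of $(y,x)$. At $\tau=t$ the last factor vanishes, with derivative $(r^2t^2-s^2)/2t^2$ by (\ref{frs}) and Lemma \ref{types}(2). Differentiating at $t$ gives the result.
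\end{proof}

Put $K_{r,s}:=V(h_{r,s}(t))/V(h_{r,s}(t)+rs)$. The next formula is the one conjectured in \cite{VJS}.

\begin{corollary}\label{vjs}
Let $H^L=K_{r',s'}$ and $H^R=K_{r'',s''}$. Assume that $V$ is not of corner type, that $e\lessdot x$ is of type $(r,s)$, and that $\bg=1$. Let $\mathcal N(\tau)$ be the norm of $X_{ex}v$, where $v$ generates the Verma module of central charge $c(\tau)$ and highest weight $h_{r',s'}(\tau)$. Then the unique staggered module has
\[
\beta_e=-\lim_{\tau\to t}\frac{\mathcal N(\tau)}{h_{r'',s''}(\tau)-h_{r',s'}(\tau)-rs}.
\]
\end{corollary}

\begin{proof}
Write $J=V_z$, with $z=w$ in chain type. Then $(e,z)$ and $(x,w)$ are Kac pairs of types $(r',s')$ and $(r'',s'')$. In braid type $\lambda_z\equiv-\lambda_e\not\equiv\lambda_e\pmod{2q}$, so $\rk z$ is odd. Thus $z_+=z$ and $z_-=w$ in both types, and Theorem \ref{couplings}(1) gives
\[
\beta_e=-R_{r,s}(t)\,\frac{\lambda_e\lambda_z-\lambda_e\lambda_x}{\lambda_x\lambda_w-\lambda_e\lambda_z}.
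\]
The denominator is nonzero because the solution is unique. Replacing $X_{ex}$ by $S_{r,s}(\tau)$ changes $\mathcal N(\tau)$ by $O((\tau-t)^2)$, so
\[
\mathcal N(\tau)=R_{r,s}(t)\big(h_{r',s'}(\tau)-h_{r,s}(\tau)\big)+O((\tau-t)^2).
\]
We conclude by (\ref{signs}) and (\ref{frs}).
\end{proof}

\begin{example}
Let $c=0$ and $t=3/2$. The weights $0,1,2,5,7,12,15$ of the first Verma submodules of $V(0)$ have labels $1,5,-7,-11,13,17,-19$.

Take $H^L=V(0)/V(1)$ and $h^R=2$. Then $R_{1,2}(t)=-20/9$, and Theorem \ref{couplings}(1) gives $\beta=-5/18$ for $H^R=V(2)/V(7)$ and $\beta=10/27$ for $H^R=V(2)/V(5)$. Normalizing the coefficient of $L_{-2}$ instead of that of $L_{-1}^2$ multiplies these by $9/4$. We recover the known values $-5/8$ and $5/6$ for percolation and polymers (\cite{MR}, \cite{VJS}).

For $H^L=V(0)/V(7)$ and $H^R=V(5)/V(12)$, index the two invariants by the weights $1$ and $2$. We have $R_{1,4}(t)=-1120/3$ and $R_{3,1}(t)=240$, so the staggered modules form the line $189\,\beta_1+80\,\beta_2=-33600$. Compare the examples computed from singular vectors in \cite[\S~7]{KR}.
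\end{example}

\end{document}
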